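# Admissible locally analytic representations from the group ring

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Terminology, notation and conventions
1. The group ring and the ring of distributions
2. Fréchet–Stein structures
3. Admissible locally analytic representations

References

&nbsp;

Admissibility is the basic finiteness condition on locally analytic representations of $p$-adic groups, and it has two definitions. That of Schneider and Teitelbaum [14] concerns the dual space, and yields an abelian category. That of Emerton [5] concerns the vectors of a given radius of analyticity, and is often the easier one to verify. The main theorem of [5] is that the two definitions agree. It is accompanied there by a second proof of the result underlying the first definition: the distribution algebra of a compact group is a Fréchet–Stein algebra.

Our purpose is to give a short proof of both results. To state them, fix a finite extension $L$ of $\mathbb Q_p$, a complete discretely valued extension $K$ of $L$, a locally $L$-analytic group $G$, and a compact open subgroup $G_0$.

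We prove first that $D^{\rm la}(G_0,K)$ is Fréchet–Stein, as is $A\hat\otimes_K D^{\rm la}(G_0,K)$ whenever $A$ has an integral Fréchet–Stein structure (theorem 2.2.1). Next, let $V$ be a locally analytic representation of $G$ on an $LB$-space. We prove that $V$ is of compact type, with dual coadmissible over $D^{\rm la}(G_0,K)$, precisely when $V_{\mathbb H\text{-an}}$ has a closed equivariant embedding into some $C^{\rm an}(\mathbb H,K)^m$ for every analytic open subgroup $H$. It is enough to test a cofinal sequence of such $H$ (theorem 3.3.1). This second theorem is proved for any spherically complete $K$.

The earlier proofs of the Fréchet–Stein property that we know begin by describing certain completions of the distribution algebra in coordinates. In [14] this is done for $L=\mathbb Q_p$, using Mahler expansions and Lazard's theory of $p$-valued groups [7], and general $L$ is reached by passing to a quotient. The proof in [5] uses enveloping algebras with partial divided powers. It needs three flatness arguments: to change the level, to change the radius, and to adjoin group elements. Flatness for completed enveloping algebras now has a short proof [1, lem. 3], but to apply it to distributions one must first identify their completions with crossed products (see [2, §10] and [1, §4]). The comparison of the two definitions in [5] passes through wide open subgroups and their distribution algebras, which are not Banach algebras.

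We shall never need to describe a completion in coordinates. For a small open subgroup $P$, let $\mathfrak m$ be the ideal of the abstract group ring $\mathcal O_K[P]$ generated by $p$ and the elements $g-1$, and put
$$R_n=\mathcal O_K[P]\,[\mathfrak m^n/p].$$
The binomial series shows that the closures of these rings define the topology of $D^{\rm la}(P,K)$, for every $L$ at once. Noetherianity and flatness both come from the inclusion $[\mathfrak m^a,\mathfrak m^b]\subset\mathfrak m^{a+b+1}$. Only generators are needed, never bases. Thus the theorems of Lazard and Amice, divided powers, the crossed product description, and restriction or extension of scalars all drop out. The resulting Banach algebras also serve for the comparison theorem, which becomes an application of the Hahn–Banach and open mapping theorems.

Several of the ideas are borrowed. In the commutative case, the rings $R_n$ are those of Berthelot's construction of the generic fibre of a formal scheme [6, §7.1]. Their relevance to locally analytic actions of $\mathbb Z_p^d$ is noted by Pan [9, §2]. The device by which we obtain flatness is Berthelot's [3, thm. 3.5.3], and is also used in [5]. Further attributions follow the individual results. No result of [5] is used in the proofs, and from [14] we use only the general facts about rings stated in (0.3).

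Section 0 lists the definitions and standard facts that we assume. In section 1 we show that the rings $R_n$ define the topology of the distribution algebra. In section 2 we deduce the Fréchet–Stein property. Section 3 contains the comparison theorem, whose proof is independent of section 2.

## 0. Terminology, notation and conventions

**(0.1)** From now on $L$ is a finite extension of $\mathbb Q_p$, and $K$ is a spherically complete extension of $L$, with ring of integers $\mathcal O$. Only in section 2 must $K$ be discretely valued. Group elements act on locally convex spaces by continuous operators, and on spaces of functions by right translation.

**(0.2)** Besides the open mapping and closed graph theorems, we use the following functional analysis ([12, §§8, 9, 13, 16, 19], [13, §1]).

(a) The Hahn–Banach theorem holds. In particular, closed $\mathcal O$-submodules are weakly closed, the bipolar of an $\mathcal O$-submodule $B$ lies in $p^{-1}\overline B$, and a Banach space is a closed subspace of its double dual.

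(b) An $LB$-space is a Hausdorff inductive limit $V=\varinjlim V^{(i)}$ of a sequence of Banach spaces with injective transition maps. A continuous linear map from a Banach space to $V$ factors continuously through some $V^{(i)}$. Hence a continuous linear bijection of $LB$-spaces is an isomorphism.

(c) If the transition maps are compact, $V$ is said to be of compact type. It is then reflexive, its bounded subsets are bounded in some $V^{(i)}$, and its strong dual $V'_b$ is a nuclear Fréchet space. Conversely, let $M=\varprojlim M_n$ be the limit of a sequence of Banach spaces whose transition maps are compact with dense image. Then $M$ is reflexive, and $M'_b=\varinjlim M_n'$ is of compact type.

**(0.3)** Besides the Hilbert basis theorem, we use the following algebra.

(a) A ring with an exhaustive ascending filtration, or a separated and complete descending one, indexed by $\mathbb N$, is left Noetherian if its graded ring is ([8, thm. 1.6.9], [14, prop. 1.1]). In particular, a $p$-adically complete ring $E$ is left Noetherian if $E/p$ is.

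(b) A left Noetherian ring has right flat $p$-adic completion. This is the Artin–Rees lemma for a central element [3, 3.2.3].

(c) A homomorphism of $p$-adically complete, $p$-torsion free, left Noetherian rings is right flat if it is so modulo $p$ [14, prop. 1.2].

(d) A finitely generated module over a Noetherian Banach algebra has a unique Banach module topology, and all its submodules are closed [14, prop. 2.1].

**(0.4)** An *analytic open subgroup* of a locally $L$-analytic group is an open subgroup $H$ together with an identification $H=\mathbb H(L)$ of locally analytic groups, where $\mathbb H$ is a rigid analytic group whose underlying space is a closed polydisc. These subgroups are ordered by the inclusions that extend to rigid analytic maps, and "cofinal" refers to this order.

For a Banach space $Y$ we put $C^{\rm an}(\mathbb H,Y)=C^{\rm an}(\mathbb H,K)\hat\otimes_K Y$. Its elements are determined by their values on $H$. The dual of $C^{\rm an}(\mathbb H,K)$ is written $D^{\rm an}(\mathbb H,K)$.

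**(0.5)** For compact $G$, the space $C^{\rm la}(G,K)$ of locally analytic functions is of compact type. Its strong dual $D^{\rm la}(G,K)$ is a Fréchet algebra, which contains $K[G]$ as a dense subalgebra by way of the Dirac distributions. The Lie algebra $\mathfrak g$ maps $L$-linearly to it, by
$$\langle X,f\rangle=\tfrac{d}{dt}f(\exp tX)\big|_{t=0}.$$
If $V$ is a locally analytic representation of compact type, the transposed action of $G$ extends uniquely to a topological right $D^{\rm la}(G,K)$-module structure on $V'_b$. See [13, §§2, 3]. (Our right modules are the left modules of [5], which uses the opposite product.)

**(0.6)** Let $A=\varprojlim A_n$ be the limit of a sequence of Banach algebras, in each of which it has dense image. This presentation is a (left) *Fréchet–Stein structure* if the $A_n$ are left Noetherian and the transition maps are right flat.

A *finitely generated Banach module* over $A_n$ is a quotient of some $A_n^m$ by a closed submodule. A topological right $A$-module is *coadmissible* if it has the form $\varprojlim M_n$, where $M_n$ is a finitely generated Banach $A_n$-module and
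$$M_{n+1}\hat\otimes_{A_{n+1}}A_n\xrightarrow{\ \sim\ }M_n .$$
Any two presentations of $A$ interleave, so this notion is independent of the presentation, and it is the notion of [5, def. 1.2.8]. When the $A_n$ are Noetherian, (0.3)(d) makes it unnecessary to complete the tensor product, and we recover the definition of [14].

## 1. The group ring and the ring of distributions

**(1.1)** Throughout this section $G$ is compact. We begin by choosing a small open subgroup and recording three properties of its group ring.

Choose an $\mathrm{Ad}(G)$-stable $\mathcal O_L$-lattice $\mathfrak l\subset\mathfrak g$. If $\mathfrak l$ is small enough, then $\exp$ identifies it with an open subgroup of $G$, compatibly with conjugation, and in a basis of $\mathfrak l$ the group law is given by convergent power series $X+Y+\cdots$ [15, part II, ch. V]. Replacing $\mathfrak l$ by $p\mathfrak l$ multiplies the coefficients of degree $k$ by $p^{k-1}$. So we may assume that the group law is congruent to $X+Y$ modulo $p^2$.

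Put $P_j=\exp(p^j\mathfrak l)$ and $P=P_0$. The $P_j$ are normal in $G$, and form a cofinal sequence of analytic open subgroups. The elements of $P_j$ are the $p^j$-th powers of the elements of $P$, and every commutator of $P$ lies in $P_2$.

Let $\Lambda=\mathcal O[P]$ be the abstract group ring, and let $\mathfrak m$ be the ideal spanned over $\mathcal O$ by $p$ and the elements $g-1$, for $g\in P$. We set $\mathfrak m^0=\Lambda$.

**Lemma 1.1.1.** *(i) If $g\in P_j$, then $g-1\in\mathfrak m^{j+1}$.*

*(ii) Each $\mathfrak m^a/\mathfrak m^{a+1}$ is a finitely generated $\mathcal O$-module.*

*(iii) For all $a,b\ge0$ we have $[\mathfrak m^a,\mathfrak m^b]\subset\mathfrak m^{a+b+1}$.*

*Proof.* If $u\in\mathfrak m^a$ with $a\ge1$, then $(1+u)^p-1\in pu\Lambda+u^p\Lambda\subset\mathfrak m^{a+1}$. This gives (i).

The map $g\mapsto g-1$ is a homomorphism $P\to\mathfrak m/\mathfrak m^2$, and by (i) it factors through the finite group $P/P_1$. This gives (ii) for $a=1$, and hence for all $a$.

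For $g,h\in P$, part (i) shows that $gh-hg=(ghg^{-1}h^{-1}-1)hg\in\mathfrak m^3$. Thus $[\Lambda,\Lambda]\subset\mathfrak m^3$, and the Leibniz rule gives (iii). ∎

These computations go back to [7]. We do not need the deeper results of that paper, which determine the graded ring exactly.

**Definition 1.1.2.** *For $n\ge1$ let*
$$R_n=\sum_{k\ge0}p^{-k}\mathfrak m^{nk}\subset K[P],$$
*and let $U_n$ be the closure of $R_n$ in $D^{\rm la}(P,K)$.*

Both are decreasing sequences of $\mathcal O$-algebras, stable under conjugation by $G$.

**(1.2)** This subsection contains all the analysis on the group that we need.

**Proposition 1.2.1.** *The sets $p^kU_n$, for $k\geq 0$ and $n\geq 1$, are open, and form a basis of neighbourhoods of zero in $D^{\rm la}(P,K)$.*

*Proof.* Let $B_n\subset C^{\rm la}(P,K)$ be the polar of $R_n$, or equivalently of $U_n$. Let $C_j$ be the set of functions $f$ on $P$ such that, for each $g\in P$,
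$$f\bigl(g\exp(t_1X_1+\dots+t_dX_d)\bigr)\in\mathcal O\langle t_1,\dots,t_d\rangle,$$
where $X_1,\dots,X_d$ is a basis of $p^j\mathfrak l$. Each $C_j$ is bounded in $C^{\rm la}(P,K)$, and each bounded set lies in a multiple of some $C_j$. So the multiples of the polars of the $C_j$ form a basis of neighbourhoods of zero in $D^{\rm la}(P,K)$. By reflexivity and (0.2)(a), the polar of $B_n$ lies between $U_n$ and $p^{-1}U_n$. It therefore suffices to prove the following two statements.

*Each $C_j$ lies in some $B_n$.* Right translation by $P$ preserves $C_j$, because $\mathrm{Ad}(P)$ preserves $p^j\mathfrak l$. Since the group law on $P_j$ has integral coefficients, $P_{j+1}$ acts trivially on $C_j/p$. As $P/P_{j+1}$ is a finite $p$-group, the augmentation ideal of $(\mathcal O/p)[P/P_{j+1}]$ is nilpotent. Hence $\mathfrak m^nC_j\subset pC_j$ for some $n$, and so $R_nC_j\subset C_j$. Evaluating at the identity gives $C_j\subset B_n$.

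*The set $B_n$ lies in $C_{2n}$.* Let $X\in p^{2n}\mathfrak l$ and $u=\exp(X)-1$. Lemma 1.1.1(i) gives $u\in\mathfrak m^{2n}\subset p^2R_n$. By definition, $X$ is the weak limit of the elements $p^{-k}((1+u)^{p^k}-1)$, all of which lie in $p^2R_n$. Thus
$$X\in p^2U_n.\tag{1.2.2}$$

Now take $f\in B_n$ and $g\in P$. For $t\in\mathbb N$ the binomial theorem gives
$$f(g\exp tX)=\sum_{k\ge0}t(t-1)\cdots(t-k+1)\,\frac{\langle gu^k,f\rangle}{k!}.$$
The fraction lies in $(p^{2k}/k!)\mathcal O\subset p^k\mathcal O$. So the right side converges in $\mathcal O\langle t\rangle$, and by continuity the equality holds for all $t\in\mathbb Z_p$. The left side is therefore represented on all of $\mathbb Z_p$ by its Taylor series at $0$. Its $k$-th derivative at $0$ is $\langle gX^k,f\rangle$, and putting $t=1$ we obtain
$$f(g\exp X)=\sum_{k\ge0}\frac{\langle gX^k,f\rangle}{k!}.\tag{1.2.3}$$

Write $X=\sum t_iX_i$ in a basis of $p^{2n}\mathfrak l$, with $t_i\in\mathcal O_L$, and expand $X^k$. By (1.2.2), each $\langle gX_{i_1}\cdots X_{i_k},f\rangle/k!$ lies in $p^k\mathcal O$. Hence the right side of (1.2.3) lies in $\mathcal O\langle t_1,\dots,t_d\rangle$, as required. ∎

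The first half of this proof is the familiar observation that an analytic action is trivial modulo $p$ on an open subgroup. For $L=\mathbb Q_p$ a converse is usually deduced from Amice's theorem; see [9, §2] and [4, §IV].

We have $D^{\rm la}(G,K)=\bigoplus_{g\in G/P}D^{\rm la}(P,K)g$, and $\bigoplus_{g\in G/P}U_ng$ is an open subring. Let $D_n$ be the Banach algebra obtained by completing this subring $p$-adically and inverting $p$.

**Corollary 1.2.4.** *(i) We have $D^{\rm la}(G,K)=\varprojlim D_n$, and $K[G]$ has dense image in each $D_n$.*

*(ii) The natural map $\delta:G\to D_n$ is rigid analytic on $P_{2n}$.*

*Proof.* Part (i) follows from the proposition and the completeness of $D^{\rm la}(G,K)$.

For (ii) we may take $G=P$. By (1.2.2), the series $\sum X^k/k!$ is a rigid analytic $D_n$-valued function of $X\in p^{2n}\mathfrak l$. Every continuous functional on $D_n$ is given by a multiple of an element of $B_n$. So (1.2.3) shows that the sum of the series is $\delta(\exp X)$. ∎

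## 2. Fréchet–Stein structures

**(2.1)** We keep the notation of section 1, and suppose throughout this section that $K$ is discretely valued.

Let $\mathcal A$ be a left Noetherian, $p$-adically complete, $p$-torsion free $\mathcal O$-algebra. (For the distribution algebra alone, take $\mathcal A=\mathcal O$.) Let $E_n$ be the $p$-adic completion of $\mathcal A\otimes_{\mathcal O}U_n$; it is $p$-torsion free. Since $R_n$ is dense in $U_n$, and $pU_n$ and $U_{n+1}$ are open, we have
$$U_n=R_n+pU_n=R_n+U_{n+1}.\tag{2.1.1}$$

**Lemma 2.1.2.** *The ring $E_n$ is left Noetherian.*

*Proof.* Filter $R_n$ by the ideals $F^a=\sum_{k\ge0}p^{-k}\mathfrak m^{nk+a}$. The graded ring is commutative, by lemma 1.1.1(iii). It is generated over $\mathcal O$ by the images of $p^{-1}\mathfrak m^n/p^{-1}\mathfrak m^{n+1}$ in degree $0$ and of $\mathfrak m/\mathfrak m^2$ in degree $1$. It is thus finitely generated, by lemma 1.1.1(ii). So $\mathcal A\otimes_{\mathcal O}\operatorname{gr}R_n$ is left Noetherian, by the Hilbert basis theorem.

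By (2.1.1), $E_n/p$ is a quotient of $\mathcal A\otimes_{\mathcal O}R_n$. The filtration that it inherits is finite, since $F^n\subset pR_n$, and its graded ring is a quotient of $\mathcal A\otimes_{\mathcal O}\operatorname{gr}R_n$. By (0.3)(a), $E_n/p$ is left Noetherian, and hence so is $E_n$. ∎

**Lemma 2.1.3.** *The map $E_{n+1}[1/p]\to E_n[1/p]$ is right flat.*

*Proof.* Let $S\subset E_{n+1}[1/p]$ be the preimage of $E_n$. Then $S[1/p]=E_{n+1}[1/p]$. Since the map has dense image, $S/p^k=E_n/p^k$ for all $k$, so that $E_n$ is the $p$-adic completion of $S$. By (0.3)(b), it is enough to show that $S$ is left Noetherian.

For $i=n,n+1$ we have $E_i[1/p]/E_i=\mathcal A\otimes_{\mathcal O}(D^{\rm la}(P,K)/U_i)$. Thus $S$ is the sum of $E_{n+1}$ and the image of $\mathcal A\otimes_{\mathcal O}U_n$. By (2.1.1) we may replace $U_n$ here by $R_n$. Choose $y_1,\dots,y_r\in p^{-1}\mathfrak m^n$ spanning this $\mathcal O$-module modulo $p^{-1}\mathfrak m^{n+1}$. As $p^{-1}\mathfrak m^{n+1}\subset R_{n+1}$, the ring $S$ is generated by $E_{n+1}$ and the $y_i$.

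Lemma 1.1.1(iii) gives
$$[y_i,\ p^{-k}\mathfrak m^{(n+1)k}]\subset p^{-k-1}\mathfrak m^{(n+1)(k+1)},\qquad [y_i,y_j]\in(p^{-1}\mathfrak m^{n+1})(p^{-1}\mathfrak m^{n}).$$
Hence, using continuity for the first inclusion,
$$[y_i,E_{n+1}]\subset E_{n+1},\qquad [y_i,y_j]\in E_{n+1}+\sum_lE_{n+1}\,y_l .$$
If we filter $S$ by degree in the $y_i$, its graded ring is therefore generated over $E_{n+1}$ by $r$ central elements. It is left Noetherian by lemma 2.1.2 and the Hilbert basis theorem, and so $S$ is left Noetherian by (0.3)(a). ∎

The idea of exhibiting one Banach algebra as the completion of a Noetherian subring of the other comes from [3, thm. 3.5.3]. Compare [5, prop. 5.3.10] and [14, thm. 4.9].

**(2.2)** We now assemble the two lemmas. Following [5, def. 5.3.21], we call a Fréchet–Stein structure $A=\varprojlim\mathcal A_n[1/p]$ *integral* if the $\mathcal A_n$ form a projective system of $\mathcal O$-algebras as in (2.1), with right flat transition maps.

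**Theorem 2.2.1.** *Let $G$ be a compact locally $L$-analytic group, and let $K$ be discretely valued.*

*(i) The presentation $D^{\rm la}(G,K)=\varprojlim D_n$ is both a left and a right Fréchet–Stein structure.*

*(ii) If $A$ has an integral Fréchet–Stein structure, then $A\hat\otimes_KD^{\rm la}(G,K)$ is a Fréchet–Stein algebra.*

*Proof.* Write $E_n(\mathcal A)$ for the ring $E_n$ of (2.1), and put $T_n=E_n(\mathcal A_n)[1/p]$. This ring is left Noetherian by lemma 2.1.2. Its transition map factors as
$$T_{n+1}\longrightarrow E_n(\mathcal A_{n+1})[1/p]\longrightarrow T_n.$$
The first arrow is right flat by lemma 2.1.3. The second is right flat by (0.3)(c), because modulo $p$ the map $E_n(\mathcal A_{n+1})\to E_n(\mathcal A_n)$ is obtained from $\mathcal A_{n+1}\to\mathcal A_n$ by tensoring with $U_n/p$.

By corollary 1.2.4(i) and the definition of the projective tensor product, $A\hat\otimes_KD^{\rm la}(G,K)$ is the limit of the Banach algebras
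$$\widetilde T_n=\mathcal A_n[1/p]\hat\otimes_KD_n=\bigoplus_{g\in G/P}T_n\,g,$$
and has dense image in each. The ring $\widetilde T_n$ is finite over $T_n$, so it is left Noetherian. It equals $T_n\otimes_{T_{n+1}}\widetilde T_{n+1}$, so it is right flat over $\widetilde T_{n+1}$. This proves (ii).

Taking $\mathcal A_n=\mathcal O$ gives the left-handed half of (i). The other half follows because the definition of $D_n$ is left-right symmetric. ∎

That $D^{\rm la}(G,K)$ is Fréchet–Stein is [14, thm. 5.1] and [5, cor. 5.3.19]. Part (ii) is [5, prop. 5.3.22]. The descriptions in coordinates that we have avoided carry further information, such as the Auslander regularity proved in [14] and [11], which our argument does not address.

## 3. Admissible locally analytic representations

**(3.1)** The field $K$ is again only assumed spherically complete. In this subsection we fix an analytic open subgroup $H$, recall the space of $\mathbb H$-analytic vectors, and give two forms of the finiteness condition on it.

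A Banach representation $Y$ of $H$ is *$\mathbb H$-analytic* if all its orbit maps lie in $C^{\rm an}(\mathbb H,Y)$. The resulting map $Y\to C^{\rm an}(\mathbb H,Y)$ is then continuous, by the closed graph theorem. For any Banach space $Z$, the representation $C^{\rm an}(\mathbb H,Z)$ is $\mathbb H$-analytic. A closed subrepresentation of an $\mathbb H$-analytic representation is $\mathbb H$-analytic, since a power series with values in a closed subspace has its coefficients in that subspace.

Let $H$ act on an $LB$-space $V=\varinjlim V^{(i)}$, and consider all continuous equivariant maps $Y\to V$ from $\mathbb H$-analytic Banach representations. Following [5], $V_{\mathbb H\text{-an}}$ is the union of their images, with the finest locally convex topology for which they are all continuous. By (0.2)(b), each such map factors through one of the $\mathbb H$-analytic Banach representations
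$$\{F\in C^{\rm an}(\mathbb H,V^{(i)}) : F(h)=hF(1)\text{ for all }h\in H\},$$
which inject into $V$ by $F\mapsto F(1)$. Hence $V_{\mathbb H\text{-an}}$ is an $LB$-space. A representation of $G$ on $V$ is *locally analytic* if $V$ is the union of the $V_{\mathbb H\text{-an}}$.

**Lemma 3.1.1.** *Let $c:W\to Y$ be a continuous linear map from an $LB$-space to a Banach space. If its transpose is surjective, then $c$ is a closed embedding.*

*Proof.* The map $c$ is injective, since $W'$ separates points. Write $W=\varinjlim W^{(i)}$, and give $W'=\varprojlim(W^{(i)})'$ its Fréchet topology. The surjection $Y'\to W'$ is continuous, hence open. So the image of the unit ball of $Y'$ contains the polar of a ball of some $W^{(i)}$.

Let $\Omega\subset W$ be the preimage of the unit ball of $Y$. By (0.2)(a), $\Omega$ lies in the closure in $W$ of a ball $B$ of $W^{(i)}$. As $\Omega$ is open, it follows that $\Omega\subset B+p\Omega$. Given $w\in\Omega$, we can therefore find $b_0,b_1,\ldots\in B$ with $w-\sum_{l<k}p^lb_l\in p^k\Omega$ for all $k$. The series $\sum p^lb_l$ converges in $W^{(i)}$ to some $b\in B$. Then $c(w-b)=0$, so $w=b$.

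Thus $\Omega\subset B$. This means that $W^{(i)}\to W$ is bijective and that $W^{(i)}\to Y$ is a closed embedding. The lemma follows. ∎

Let $W$ be either $V_{\mathbb H\text{-an}}$ or an $\mathbb H$-analytic Banach representation. Each $\lambda\in W'$ gives a continuous equivariant map
$$c_\lambda:W\to C^{\rm an}(\mathbb H,K),\qquad c_\lambda(w)(h)=\lambda(hw).$$
Every continuous equivariant map $W\to C^{\rm an}(\mathbb H,K)$ has this form, as one sees by evaluating at the identity. The action of $\nu\in D^{\rm an}(\mathbb H,K)$ on $W'$ is by definition $\lambda\nu=\nu\circ c_\lambda$.

**Corollary 3.1.2.** *The $D^{\rm an}(\mathbb H,K)$-module $(V_{\mathbb H\text{-an}})'$ is finitely generated if and only if there is a closed equivariant embedding $V_{\mathbb H\text{-an}}\to C^{\rm an}(\mathbb H,K)^m$ for some $m$.*

*Proof.* The transpose of $(c_{\lambda_1},\dots,c_{\lambda_m})$ is $(\nu_i)\mapsto\sum\lambda_i\nu_i$. Apply lemma 3.1.1 in one direction and the Hahn–Banach theorem in the other. ∎

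This is [5, thm. 5.1.15(ii)], where the open mapping theorem is likewise applied to the duals.

**(3.2)** In this subsection $G$ is compact, and we compare analytic vectors with the algebras $D_n$ of corollary 1.2.4. Since $D^{\rm la}(G,K)$ is nuclear, we may pass to a subsequence and assume that the maps $D_{n+1}\to D_n$ are compact. We regard $D_n'$ as a space of functions on $G$.

**Definition 3.2.1.** *If $G$ acts on an $LB$-space $V$, let $V_n$ be the set of vectors $\phi(1)$, where $\phi:D_n\to V$ is continuous, linear, and equivariant for left multiplication by $G$.*

As $K[G]$ is dense in $D_n$, the vector $v=\phi(1)$ determines $\phi$. The $V_n$ form an increasing sequence of subspaces. Each is $G$-stable, with $gv$ corresponding to $\mu\mapsto\phi(\mu g)$. Spaces of this kind appear in [4, §IV] and [10].

For an analytic open subgroup $H\subset G$, put $C_H=\bigoplus_{g\in G/H}C^{\rm an}(g\mathbb H,K)$. As a representation of $H$, this is a finite sum of copies of $C^{\rm an}(\mathbb H,K)$.

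**Lemma 3.2.2.** *If $n$ is large enough with respect to $H$, there is a continuous inclusion $C_H\subset D_n'$, and $V_{\mathbb H\text{-an}}\subset V_n$ for every representation of $G$ on an $LB$-space $V$.*

*Proof.* The map $D^{\rm la}(G,K)\to C_H'$ is continuous with Banach target, so it factors through a continuous map $\rho:D_n\to C_H'$ for large $n$. This gives the first claim.

Let $v\in V_{\mathbb H\text{-an}}$. By (0.2)(b), its orbit map $F$ on $G$ lies in $C_H\hat\otimes_KV^{(i)}$ for some $i$. The map $\mu\mapsto(\rho(\mu)\otimes1)(F)$ is continuous on $D_n$ and sends $g$ to $gv$. So $v\in V_n$. ∎

**Lemma 3.2.3.** *Let $k\ge n$, and let $N$ be a Banach right $D_k$-module. Let $G$ act on $N'$ by $\langle x,gv\rangle=\langle xg,v\rangle$. Then the natural map $(N\hat\otimes_{D_k}D_n)'\to N'$ is injective, with image $(N')_n$.*

*Proof.* Continuous linear maps $\phi:D_n\to N'$ correspond to continuous bilinear forms $\beta(x,\mu)=\langle x,\phi(\mu)\rangle$. The map $\phi$ is equivariant exactly when $\beta(xg,\mu)=\beta(x,g\mu)$ for all $g\in G$. By density, this says that $\beta$ is $D_k$-balanced. The map in the statement is $\beta\mapsto\phi(1)$. ∎

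**Proposition 3.2.4.** *Let $M=\varprojlim M_n$ be a coadmissible $D^{\rm la}(G,K)$-module, and put $V=M'_b$.*

*(i) $V$ is a locally analytic representation of compact type, and $V'_b=M$.*

*(ii) For each analytic open subgroup $H\subset G$, the space $V_{\mathbb H\text{-an}}$ has a closed equivariant embedding into a finite sum of copies of $C^{\rm an}(\mathbb H,K)$.*

*Proof.* A surjection $D_{n+1}^m\to M_{n+1}$ is open, and induces a surjection $D_n^m\to M_n$. So $M_{n+1}\to M_n$ is compact with dense image, because $D_{n+1}\to D_n$ is. By (0.2)(c), $V=\varinjlim M_n'$ is of compact type, with dual $M$. Each $M_n'$ is locally analytic by corollary 1.2.4(ii). This proves (i).

A continuous map $D_n\to V$ factors through $M_k'$ for some $k\ge n$. Lemma 3.2.3 therefore shows that $V_n=M_n'$.

Choose $n$ as in lemma 3.2.2, and generators $x_1,\dots,x_m$ of $M_n$. The transpose of $D_n^m\to M_n$ is a closed equivariant embedding of Banach spaces
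$$c:V_n\to(D_n')^m,\qquad c(v)=\bigl(g\mapsto\langle x_i,gv\rangle\bigr)_i .$$
Put $W=C_H^m\cap c(V_n)$. This is a closed $H$-stable subspace of $C_H^m$, and so an $\mathbb H$-analytic Banach representation. Hence $c^{-1}$ maps $W$ continuously to $V_{\mathbb H\text{-an}}$.

Conversely, let $Y\to V$ be a continuous equivariant map from an $\mathbb H$-analytic Banach representation. It lands in $V_n$ by lemma 3.2.2, and $Y\to V_n$ is continuous by the closed graph theorem. Its composite with $c$ maps $Y$ continuously to $C_H^m$: on the coset $gH$, the $i$-th component is $c_\lambda$, where $\lambda\in Y'$ is given by $x_ig$. Thus $c$ maps $V_{\mathbb H\text{-an}}$ continuously to $W$. So $V_{\mathbb H\text{-an}}\cong W$, which proves (ii). ∎

Part (i) is contained in [14, §6] for discretely valued $K$. We turn to the converse.

**Proposition 3.2.5.** *Let $V$ be a locally analytic representation of $G$ on an $LB$-space. Suppose that, for a cofinal set of analytic open subgroups $H$, the space $V_{\mathbb H\text{-an}}$ has a closed equivariant embedding into some $C^{\rm an}(\mathbb H,K)^m$. Then $V\cong M'_b$ for a coadmissible module $M$.*

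*Proof.* We first show that each $V_n$ is the dual of a finitely generated Banach $D_n$-module.

By corollary 1.2.4(ii), we may choose $H$ in the given set so that $\delta|_H\in C^{\rm an}(\mathbb H,D_n)$. Identify $W=V_{\mathbb H\text{-an}}$ with a closed subrepresentation of $Y=C^{\rm an}(\mathbb H,K)^m$. The continuous $H$-equivariant maps $D_n\to Y$ correspond bijectively to the elements $f=(f_i)$ of $(D_n^m)'$, by
$$\phi_f(\mu)=\bigl(h\mapsto f_i(h\mu)\bigr)_i .$$
For fixed $\mu$, the map $f\mapsto\phi_f(\mu)$ is continuous for the norms. It is also continuous from the weak-$*$ topology to the weak topology. Indeed, for $\nu\in D^{\rm an}(\mathbb H,K)$ we have
$$\nu\bigl(h\mapsto f_i(h\mu)\bigr)=f_i(\tilde\nu\mu),\qquad\text{where }\tilde\nu=(\nu\otimes1)(\delta|_H)\in D_n .$$

Under left multiplication $D_n$ is $\mathbb H$-analytic, so every continuous equivariant map $D_n\to V$ factors continuously through $W$. Therefore $f\mapsto\phi_f(1)$ identifies $V_n$ with the set of $f$ such that
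$$\phi_f(\mu)\in W\quad\text{and}\quad\phi_f(g\mu)=g\,\phi_f(\mu)\ \text{ in }V,\qquad\text{for all }\mu\in D_n,\ g\in G .$$
By the Hahn–Banach theorem, $W$ is weakly closed in $Y$, and the restriction to $W$ of any element of $V'$ extends to $Y$. So these conditions define a weak-$*$ closed subspace of $(D_n^m)'$, which is the annihilator of a closed subspace $Q\subset D_n^m$. As $V_n$ is $G$-stable, $Q$ is stable under right multiplication by $G$, and hence by $D_n$. Putting $M_n=D_n^m/Q$, we obtain an equivariant identification
$$V_n=M_n'.$$
The inclusion $V_n\to V$ is continuous for the norm of $M_n'$. It is also continuous from the weak-$*$ topology to the weak topology, so its transpose maps $V'$ into $M_n\subset M_n''$. The image is dense in $M_n$, because $V_n\to V$ is injective.

Next we show that the $M_n$ are compatible. The inclusion $V_n\to V_{n+1}$ is continuous, by the closed graph theorem. Its transpose $M_{n+1}''\to M_n''$ commutes with the maps from $V'$, so by density it carries $M_{n+1}$ into $M_n$. The resulting map is continuous and $G$-equivariant, hence $D_{n+1}$-linear, and it induces
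$$\theta:M_{n+1}\hat\otimes_{D_{n+1}}D_n\to M_n .$$
By lemma 3.2.3, the transpose of $\theta$ is an inclusion $V_n\subset(V_{n+1})_n$. The opposite inclusion holds because $V_{n+1}\to V$ is continuous. So $\theta$ has bijective transpose. It is then a closed embedding by lemma 3.1.1, and has dense image by the Hahn–Banach theorem. Thus $\theta$ is an isomorphism, and $M=\varprojlim M_n$ is coadmissible.

Finally, consider the continuous equivariant injection $M'_b=\varinjlim V_n\to V$. It is surjective by lemma 3.2.2, since $V$ is locally analytic. It is therefore an isomorphism, by (0.2)(b). ∎

**(3.3)** We now drop the assumption that $G$ is compact, and deduce the comparison theorem.

**Theorem 3.3.1.** *Let $G$ be a locally $L$-analytic group, $G_0$ any compact open subgroup, and $V$ a locally analytic representation of $G$ on an $LB$-space over $K$. The following are equivalent.*

*(i) For a cofinal sequence of analytic open subgroups $H$, the $D^{\rm an}(\mathbb H,K)$-module $(V_{\mathbb H\text{-an}})'$ is finitely generated.*

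*(ii) For every analytic open subgroup $H$, there is a closed $H$-equivariant embedding $V_{\mathbb H\text{-an}}\to C^{\rm an}(\mathbb H,K)^m$ for some $m$.*

*(iii) $V$ is of compact type, and $V'_b$ is a coadmissible $D^{\rm la}(G_0,K)$-module.*

*If $G$ is compact, then $V\mapsto V'_b$ is an anti-equivalence from the category of such representations, with continuous equivariant maps, to the category of coadmissible $D^{\rm la}(G,K)$-modules.*

*Proof.* Condition (ii) implies (i) by corollary 3.1.2. Condition (iii) implies (i) by reflexivity, proposition 3.2.4(ii) and corollary 3.1.2.

Suppose that (i) holds. Corollary 3.1.2 and propositions 3.2.5 and 3.2.4(i) give (iii), for every choice of $G_0$. Given an analytic open subgroup $H$, we may in particular take $G_0=H$, and proposition 3.2.4(ii) then gives (ii).

Now let $G$ be compact. The functor is essentially surjective by proposition 3.2.4(i). It is fully faithful because spaces of compact type are reflexive and $K[G]$ is dense in $D^{\rm la}(G,K)$. ∎

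Condition (i) is the definition of admissibility in [5, def. 6.1.1], and condition (iii) is the definition in [14]. The theorem comprises [5, props. 6.1.2 and 6.1.3, thm. 6.1.20, cor. 6.1.22]. When $K$ is discretely valued, theorem 2.2.1 shows that the general theory of [14, §3] applies to the modules in (iii), so that the admissible representations form an abelian category.
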